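# Continuous isotropy and slices for Gleason complete groupoids and flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Boudec and Tsankov proved that the stabilizer map of a Gleason complete flow of a locally compact group is continuous. We extend this to all locally compact Hausdorff groupoids with open source map. We also strengthen the conclusion to a slice theorem that characterizes Gleason completeness. For flows, this determines the local structure completely. As an application, every second countable groupoid of this kind acquires a Haar system after an almost one-to-one extension. Finally, we show that continuity of stabilizers characterizes local compactness in large classes of Polish groups.

## 1. Introduction

### Known results

A *flow* is a continuous group action on a compact Hausdorff space. A proper continuous surjection is *irreducible* if every non-empty open set contains a fibre. A flow is *Gleason complete* if it has no non-trivial irreducible extension. Examples include the universal minimal flow, the Furstenberg boundary, and the universal irreducible extension of any flow [Z1].

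**Theorem (Le Boudec–Tsankov [LT]).** *If $G$ is a locally compact group and $X$ is a Gleason complete $G$-flow, then $x\mapsto G_x$ is continuous for the Chabauty topology on $\mathrm{Sub}(G)$.*

This contains theorems of Frolík [F], Veech [V], and Matte Bon–Tsankov [MT]. Gleason complete flows have since been studied for general topological groups [Z2, BZ], but to my knowledge the theorem above remains the strongest result on their stabilizers.

Two related special cases are also known. For étale groupoids with extremally disconnected unit space, the isotropy is open by Frolík's argument; see [KKLRU] for this setting. For the greatest ambit of a locally compact group, there is a local product structure [P].

### New results

Throughout, a *groupoid* $\mathcal G$ is a locally compact Hausdorff topological groupoid whose source map $s$, and hence range map $r$, is open. We assume no countability condition and no Haar system. The unit space $X\subseteq\mathcal G$ need not be compact. For $A\subseteq\mathcal G$ and $U\subseteq X$, write
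$$A\cdot U=r(A\cap s^{-1}U),\qquad \mathcal G|_U=r^{-1}U\cap s^{-1}U .$$
The set $A\cdot U$ is open when $A$ and $U$ are open.

Let $I=\{\gamma:r\gamma=s\gamma\}$ be the isotropy, with fibres $I_x$. We write $2^Y$ for the compact space of closed subsets of a locally compact space $Y$, with the Chabauty–Fell topology. We say that $\mathcal G$ has *continuous isotropy* if $x\mapsto I_x\in2^{\mathcal G}$ is continuous. Since $s(I\cap K)$ is compact for compact $K$, this means exactly that $s(I\cap O)$ is open for every open $O\subseteq\mathcal G$.

An *irreducible extension* is a locally compact Hausdorff $\mathcal G$-space $Y$ whose anchor map $\pi:Y\to X$ is irreducible. Then $\mathcal G\ltimes Y=\{(\gamma,y):s\gamma=\pi y\}$ is again a groupoid. We call $\mathcal G$ *Gleason complete* if every such $\pi$ is a homeomorphism.

For the transformation groupoid $G\times X$ of a flow, these two notions are continuity of the stabilizer map and Gleason completeness of the flow.

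A compact set $T\subseteq X$ is a *transversal* if $A\cdot T$ is open for every open $A\subseteq\mathcal G$. It is a *slice* if, in addition, $I\cap\mathcal G|_T$ is open in $\mathcal G|_T$. A *Stonean* space is an extremally disconnected compact Hausdorff space.

**Theorem A.** *For a groupoid $\mathcal G$, the following are equivalent.*

1. *$\mathcal G$ is Gleason complete.*
2. *$\mathcal G$ has continuous isotropy, and every orbit meets a Stonean slice.*
3. *Every orbit meets a Stonean transversal.*

*Every groupoid has a universal irreducible extension $\hat X$, and $\mathcal G\ltimes\hat X$ satisfies these conditions.*

The theorem of [LT] is the first half of (1)⇒(2) for transformation groupoids of flows. Theorem A also shows that a Gleason complete groupoid is Morita equivalent to one with extremally disconnected unit space and clopen isotropy (Lemma 6). For flows it gives the following stronger form of [LT].

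**Theorem B.** *Let $G$ be a locally compact group and $X$ a Gleason complete $G$-flow. Let $C\ni1$ be a compact symmetric subset of $G$, and let $\Omega\supseteq C$ be open. There is a Stonean subspace $T\subseteq X$ such that:*

- (a) *the action map $G\times T\to X$ is open, and $\Omega T=X$;*
- (b) *$Ct\cap T=\{t\}$ for all $t\in T$;*
- (c) *for every open $V\subseteq G$ with $\overline V^{-1}\overline V\subseteq C$, the map $vt\mapsto(t,vG_t)$ is a homeomorphism from the open set $VT$ onto*
$$\{(t,vG_t):t\in T,\ v\in V\}\subseteq T\times2^G .$$

*Conversely, a flow with a Stonean subspace satisfying (a) is Gleason complete. Moreover, every continuous map from a Stonean space to $\mathrm{Sub}(G)$ occurs as the stabilizer map on a slice of some Gleason complete flow.*

Thus the local models of Gleason complete flows are exactly the coset spaces of continuous Stonean families of subgroups. A free Gleason complete flow, such as the universal minimal flow, is locally a product $V\times T$. Continuity of stabilizers alone does not imply this: the Cantor group $\{\pm1\}^{\mathbb N}$ acts freely on the locally connected space $\mathbb T^{\mathbb N}$.

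**Theorem C.** *Let $\mathcal G$ be a second countable groupoid. It has a second countable irreducible extension $Y$, one-to-one over an invariant dense $G_\delta$ subset of $X$, such that:*

- *$\mathcal G\ltimes Y$ has continuous isotropy;*
- *every orbit in $Y$ meets a totally disconnected slice;*
- *$\mathcal G\ltimes Y$ has a Haar system.*

Williams [W] recorded the question whether openness of the source map implies the existence of a Haar system. Deitmar [D] gave a counterexample that is not second countable. Theorem C gives a positive answer in the second countable case up to an almost one-to-one extension. It does not settle the question for $\mathcal G$ itself.

The last result shows that there is little room to enlarge the class of groups in [LT].

**Theorem D.** *Let $G$ be a Polish group. Suppose that in every Gleason complete $G$-flow, the set $\{x:G_x\cap O\ne\emptyset\}$ is open for each open $O\subseteq G$. Then a closed subgroup $L\le G$ is locally compact in each of the following cases:*

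- (a) *$L$ has a basis of conjugation-invariant identity neighbourhoods (for example, $L$ is abelian);*
- (b) *the elements generating relatively compact subgroups are not comeagre in $L$;*
- (c) *$L$ is non-archimedean.*

So within each of these three classes, the conclusion of [LT] characterizes local compactness. By (b), an arbitrary Polish group $H$ is locally compact if and only if that conclusion holds for $H\times\mathbb Z$. I do not know whether the factor $\mathbb Z$ can always be omitted.

**Sources of ideas.** Section 2 adapts Zucker's near-ultrafilter construction [Z1]. Section 3 is a metric-free version of the colouring method of [F, P, LT]. The covering condition in Step 1 of Section 7 goes back to Uspenskij and Solecki; see [S]. We use Gleason's theorem [G]: every continuous surjection from a compact Hausdorff space onto a Stonean space has a continuous section.

## 2. The Gleason completion of a groupoid

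Consider the following property.

> **(S)** If $U,U'\subseteq X$ are open, $s\gamma\in\overline U$ and $r\gamma\in\overline{U'}$, then every neighbourhood of $\gamma$ contains an arrow from $U$ to $U'$.

**Lemma 1.** *(a) It suffices to check (S) when $\gamma$ is a unit.*

*(b) If (S) holds, then $A\cdot\overline U$ is open for all open $A\subseteq\mathcal G$ and $U\subseteq X$.*

*Proof.* (a) Given a neighbourhood $A$ of $\gamma$, choose open sets $V\ni r\gamma$ and $B\ni\gamma$ in $\mathcal G$ with $VB\subseteq A$. For each open $W\ni r\gamma$, the set $s(B\cap r^{-1}W)$ is a neighbourhood of $s\gamma$, so it meets $U$. Thus $r\gamma\in\overline{B\cdot U}$. By (S) at the unit $r\gamma$, the set $V$ contains an arrow from $B\cdot U$ to $U'$. Hence $A$ contains an arrow from $U$ to $U'$.

(b) Let $\gamma\in A$ with $s\gamma\in\overline U$. Choose an open $B\ni\gamma$ with compact closure contained in $A$. No arrow of $B$ goes from $U$ to $U'=X\setminus\overline{B\cdot U}$, so $r\gamma\notin\overline{U'}$. Hence $r\gamma$ is an interior point of $\overline{B\cdot U}\subseteq\overline B\cdot\overline U\subseteq A\cdot\overline U$. ∎

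We recall standard facts about the absolute of $X$ [PW, Chapter 6]. Let $E$ be the space of convergent ultrafilters of open subsets of $X$, with basic clopen sets $[U]=\{p:U\in p\}$. It is locally compact Hausdorff. The limit map $e:E\to X$ is irreducible, and $\overline{e^{-1}U}=[U]$. For each irreducible $\pi:Y\to X$ there is a proper continuous surjection $\varphi:E\to Y$ with $\pi\varphi=e$.

For open $W\subseteq Y$, let $\pi_*W=X\setminus\pi(Y\setminus W)$. This is the open set of points whose whole fibre lies in $W$. Irreducibility of $e$ makes $e^{-1}(\pi_*W)$ dense in $\varphi^{-1}W$. Therefore
$$\overline{\varphi^{-1}W}=[\pi_*W],\qquad \overline W=\varphi([\pi_*W]).\tag{1}$$

**Proposition 2.** *There is an irreducible extension $\hat X$ that maps equivariantly, over $X$, onto every irreducible extension. The groupoid $\mathcal G\ltimes\hat X$ satisfies (S). A groupoid is Gleason complete if and only if it satisfies (S).*

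*Proof.* For $p,q\in E$, write $p\xrightarrow{\gamma}q$ if every neighbourhood of $\gamma$ contains an arrow from $U$ to $U'$, for all $U\in p$ and $U'\in q$. This defines a closed subset of $E\times\mathcal G\times E$. It implies $s\gamma=e(p)$, $r\gamma=e(q)$ and $q\xrightarrow{\gamma^{-1}}p$. Also $p\xrightarrow{e(p)}p$.

By maximality of $q$, the relation is equivalent to
$$A\cdot U\in q\quad\text{for all open }A\ni\gamma\text{ and all }U\in p.$$
By continuity of multiplication, it follows that $p\xrightarrow{\gamma}q\xrightarrow{\delta}q'$ implies $p\xrightarrow{\delta\gamma}q'$. If $s\gamma=e(p)$, the sets $A\cdot U$ form a filter base of non-empty open sets converging to $r\gamma$. So some $q$ satisfies $p\xrightarrow{\gamma}q$.

Put $p\sim q$ if $p\xrightarrow{e(p)}q$. This is a closed equivalence relation whose classes lie in fibres of the proper map $e$. Hence $\hat X=E/{\sim}$ is locally compact Hausdorff, and both maps $E\to\hat X\to X$ are proper and irreducible.

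Setting $\gamma[p]=[q]$ when $p\xrightarrow{\gamma}q$ defines an action. Its graph is closed, being the image of a closed set under a proper map. Since the anchor map is proper, the action is continuous.

Let $Y$ be an irreducible extension, and let $p\xrightarrow{\gamma}q$. Suppose $\gamma\varphi(p)\neq\varphi(q)$. There are open sets $A\ni\gamma$, $W\ni\varphi(p)$ and $W'\ni\varphi(q)$ such that no arrow of $A$ moves a point of $W$ into $W'$. Then $A$ has no arrow from $\pi_*W$ to $\pi_*W'$. But (1) gives $\pi_*W\in p$ and $\pi_*W'\in q$, a contradiction. So $\varphi$ descends to an equivariant surjection $\hat X\to Y$.

Next we check (S) at a unit $y\in\overline W\cap\overline{W'}$ of $\mathcal G\ltimes\hat X$. A basic neighbourhood of this unit consists of the pairs $(\alpha,z)$ with $\alpha\in V$ and $z\in Z$, for open sets $V\ni\pi y$ and $Z\ni y$. Replacing $W$ by $W\cap Z$, assume $W\subseteq Z$. By (1), the point $y$ has representatives $p\ni\pi_*W$ and $q\ni\pi_*W'$. Since $p\sim q$, some $\alpha\in V$ goes from $\pi_*W$ to $\pi_*W'$. Any $z$ over $s\alpha$ satisfies $z\in W$ and $\alpha z\in W'$, as required.

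If $\mathcal G$ is Gleason complete, then $\hat X=X$, so (S) holds. Conversely, (S) implies $p\sim q$ whenever $e(p)=e(q)$. Then $\hat X=X$, and universality makes every irreducible extension trivial. ∎

## 3. Continuity of the isotropy

**Proposition 3.** *A groupoid satisfying (S) has continuous isotropy.*

*Proof.* Let $O\subseteq\mathcal G$ be open and $\gamma\in I_x\cap O$. We show that $s(I\cap O)$ is a neighbourhood of $x$. Choose, in order:

- an open $L\ni\gamma$ with compact closure contained in $O$;
- an open $B\ni\gamma$ and a symmetric open $V\ni x$ in $\mathcal G$ with $VBV\subseteq L$;
- an open $W\ni x$ in $X$ with compact closure contained in $V$.

The set $K=(\overline L\cup\overline L^{-1})\cap r^{-1}(\overline W)$ is compact, and $\kappa\kappa^{-1}\in V$ for each $\kappa\in K$. So $K$ is covered by open sets $D_1,\dots,D_n$ with $D_kD_k^{-1}\subseteq V$.

Let $M=W\setminus s(I\cap\overline L)$, an open set. It suffices to prove that $x\notin\overline M$.

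Call an open set $U\subseteq X$ *independent* if no arrow of $L$ has both ends in $U$. Every $y\in M$ has an independent neighbourhood, because $(y,y)$ lies outside the compact set $(r,s)(\overline L)$.

Put $M_0=M$. For $i=0,\dots,n$, use Zorn's lemma to choose a maximal independent open set $U_i\subseteq M_i$, and put
$$M_{i+1}=M_i\setminus\overline{V\cdot U_i},\qquad N_i=(L\cup L^{-1})\cdot U_i.$$

We claim that $M_{n+1}=\emptyset$. Every non-empty open subset of $M_i$ meets $U_i\cup N_i$, since otherwise a small independent part of it could be added to $U_i$. Also $U_i\subseteq V\cdot U_i$, so $U_i$ misses $M_{n+1}$. Thus each $N_i\cap M_{n+1}$ is open and dense in $M_{n+1}$.

If $M_{n+1}\ne\emptyset$, there is therefore a point $y\in N_0\cap\dots\cap N_n$. Choose arrows $\kappa_i\in L\cup L^{-1}$ from $y$ to $U_i$. These $n+1$ arrows lie in $K$, so some $D_k$ contains $\kappa_i$ and $\kappa_j$ with $i<j$. Then $\kappa_j\kappa_i^{-1}\in V$ goes from $U_i$ to $U_j$. This contradicts $U_j\subseteq M_{i+1}$ and proves the claim.

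Consequently $\overline M\subseteq\bigcup_{i\le n}\overline{V\cdot U_i}$. Suppose $x\in\overline{V\cdot U_i}$. Applying (S) to $\gamma$ gives an arrow of $B$ with both ends in $V\cdot U_i$. Then $V^{-1}BV\subseteq L$ contains an arrow with both ends in $U_i$, contradicting independence. Hence $x\notin\overline M$. ∎

## 4. Slices

For $A\subseteq\mathcal G$, let $P(A)$ be the set of arrows having the same source and range as some arrow of $A$.

**Lemma 4.** *Suppose $\mathcal G$ has continuous isotropy and $A\subseteq\mathcal G$ is open. Then $P(A)$ is open. If $A$ contains the unit $x$ and $C\subseteq\mathcal G$ is compact, then $C\cap\mathcal G|_W\subseteq P(A)$ for some neighbourhood $W$ of $x$ in $X$.*

*Proof.* If $\gamma\in P(A)$, then $\gamma\eta\in A$ for some $\eta\in I_{s\gamma}$. Choose open sets $B\ni\gamma$ and $O\ni\eta$ with $BO\subseteq A$. Then $B\cap s^{-1}(s(I\cap O))$ is an open neighbourhood of $\gamma$ contained in $P(A)$.

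For the second assertion, the set $(r,s)(C\setminus P(A))$ is compact and misses $(x,x)$. So it misses $W\times W$ for some neighbourhood $W$ of $x$. ∎

**Proposition 5.** *If (S) holds, every orbit meets a Stonean slice.*

*Proof.* Fix $x\in X$ and a symmetric, relatively compact, open $V\ni x$ in $\mathcal G$. Put $C=\overline V\cup\overline V\,\overline V$. By Proposition 3 and Lemma 4, there is an open neighbourhood $W\subseteq V\cap X$ of $x$ such that
$$R:=(r,s)(V)\cap(W\times W)=(r,s)(C)\cap(W\times W).$$
The first description shows that $R$ is reflexive and symmetric. The equality shows that it is transitive and closed in $W\times W$.

The saturation of $U\subseteq W$ is $W\cap(V\cdot U)$, so the quotient map $q:W\to Q=W/R$ is open. Hence $Q$ is locally compact Hausdorff.

*The space $Q$ is extremally disconnected.* Let $Z\subseteq Q$ be open and $U=q^{-1}Z$. Since $q$ is open, $q^{-1}(\overline Z)=W\cap\overline U$. This set is saturated, so it equals
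$$W\cap\big((V\cap s^{-1}W)\cdot\overline U\big).$$
It is open by Lemma 1(b). Thus $\overline Z$ is open.

Let $N\subseteq W$ be a compact neighbourhood of $x$. Then $q(N)$ contains a compact open neighbourhood $Q_0$ of $q(x)$, and $Q_0$ is Stonean. By Gleason's theorem, $N\cap q^{-1}Q_0\to Q_0$ has a continuous section $\sigma$. The set $T=\sigma(Q_0)$ is Stonean and meets the orbit of $x$.

Since $T$ meets each $R$-class at most once, $I\cap\mathcal G|_T=P(V)\cap\mathcal G|_T$. This is open in $\mathcal G|_T$ by Lemma 4.

*The set $T$ is a transversal.* First let $A\subseteq\mathcal G$ be an open set containing a unit $t\in T$. Lemma 4 gives a neighbourhood $W'$ of $t$ with $C\cap\mathcal G|_{W'}\subseteq P(A)$. For all $y$ near $t$, the points $y$ and $\sigma q(y)$ lie in $W'$ and are $R$-related. Hence $y\in A\cdot T$. So $t$ is an interior point of $A\cdot T$.

Now let $A$ be any open set, and let $\gamma\in A$ with $s\gamma=t\in T$. Choose open sets $B\ni\gamma$ and $A'\ni t$ with $BA'\subseteq A$. Then $B\cdot\operatorname{Int}(A'\cdot T)$ is an open neighbourhood of $r\gamma$ contained in $A\cdot T$. ∎

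**Proof of Theorem A.** Propositions 2, 3 and 5 give (1)⇒(2) and the final assertion. The implication (2)⇒(3) is trivial.

Assume (3). We check (S) at a unit $y\in\overline U\cap\overline{U'}$. Let $V$ be a neighbourhood of $y$ in $\mathcal G$. Choose a Stonean transversal $T$, an arrow $\zeta$ from a point $t\in T$ to $y$, and an open $D\ni\zeta$ with $DD^{-1}\subseteq V$.

For each open $Z\ni t$, the set $(D\cap s^{-1}Z)\cdot T$ is a neighbourhood of $y$, so it meets both $U$ and $U'$. Thus $t$ lies in the closures of both relatively open sets
$$T\cap(D^{-1}\cdot U),\qquad T\cap(D^{-1}\cdot U').$$
In a Stonean space, disjoint open sets have disjoint closures, so these two sets meet. We obtain $\delta,\delta'\in D$ with a common source and with $r\delta\in U$, $r\delta'\in U'$. Then $\delta'\delta^{-1}\in V$ goes from $U$ to $U'$. Lemma 1(a) and Proposition 2 give (1). ∎

We record two facts about slices.

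**Lemma 6.** *(a) Clopen subsets of slices are slices. If $T$ is a totally disconnected slice and $C\subseteq\mathcal G$ is compact, then $T$ has a finite clopen partition whose pieces $Z$ satisfy $C\cap\mathcal G|_Z\subseteq I$.*

*(b) If the union of a family of slices $T_i$ meets every orbit, then $\mathcal G$ is equivalent, in the sense of [MRW], to a groupoid with unit space $\bigsqcup_iT_i$ and clopen isotropy.*

*Proof.* (a) If $Z=T\cap W$ with $W$ open, then $A\cdot Z=(A\cap s^{-1}W)\cdot T$. This proves the first claim. The set $(C\cap\mathcal G|_T)\setminus I$ is compact, and its image in $T\times T$ misses the diagonal. Any sufficiently fine clopen partition therefore works.

(b) Let
$$\mathcal H=\{(i,\gamma,j):r\gamma\in T_i,\ s\gamma\in T_j\},\qquad Z=\bigsqcup_i s^{-1}T_i.$$
The map $r:Z\to X$ is an open surjection by hypothesis. The map $s:Z\to\bigsqcup T_i$ is an open surjection, being a pullback of the source map. The range map of $\mathcal H$ is a pullback of $r:Z\to X$, so it is open.

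Left multiplication by $\mathcal G$ and right multiplication by $\mathcal H$ are commuting free proper actions on $Z$. Their orbits are the fibres of $s$ and of $r$, respectively. So $Z$ is an equivalence. The isotropy of $\mathcal H$ is $\bigsqcup_i(I\cap\mathcal G|_{T_i})$, which is clopen. ∎

## 5. Flows: proof of Theorem B

For $\mathcal G=G\times X$, a compact set $T$ is a transversal exactly when $G\times T\to X$ is open. So the converse assertion of Theorem B follows from Theorem A.

**Construction of $T$.** Choose an open $V_0\ni1$ with $V_0V_0C\subseteq\Omega$. Translates of slices are slices. By Theorem A and Lemma 6(a), every point therefore lies on a Stonean slice satisfying (b). By compactness, finitely many such slices $T_1,\dots,T_m$ satisfy $X=\bigcup_jV_0T_j$.

We define Stonean transversals $S_j$ inductively, starting from $S_0=\emptyset$. The compact set $CS_{j-1}$ lies in the open set $V_0CS_{j-1}$. Choose a clopen subset $Z_j$ of $T_j$ with
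$$T_j\cap CS_{j-1}\subseteq Z_j\subseteq V_0CS_{j-1},$$
and put $S_j=S_{j-1}\sqcup(T_j\setminus Z_j)$. This is again a Stonean transversal. It satisfies (b), because $C$ is symmetric and the new piece misses $CS_{j-1}$.

Let $T=S_m$. Each $T_j$ lies in $V_0CT$, so $X=\Omega T$. This proves (a) and (b).

For (c), consider the two maps
$$(v,t)\mapsto vt,\qquad (v,t)\mapsto(t,vG_t)$$
on the compact space $\overline V\times T$. Both are continuous, the second by Theorem A. They have the same fibres by (b). Their images are therefore homeomorphic via $vt\mapsto(t,vG_t)$. Restricting to $VT$ gives (c).

**Realization.** Let $T$ be Stonean and let $t\mapsto H_t\in\mathrm{Sub}(G)$ be continuous. Let $G$ act on $T\times2^G$ by left translation in the second coordinate, and put
$$Y=\{(t,gH_t):t\in T,\ g\in G\},\qquad Y^+=Y\cup(T\times\{\emptyset\}).$$
Suppose $(t_i,g_iH_{t_i})\to(t,F)$ and $g\in F$. After passing to a subnet and changing coset representatives, we have $g_i\to g$. Hence $F=gH_t$. So $Y^+$ is a flow, and $Y$ is open and invariant in it.

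The map $(g,t)\mapsto(t,gH_t)$ is open, since it sends an open rectangle $O\times Z$ onto
$$\{(t,F)\in Y:t\in Z,\ F\cap O\ne\emptyset\}.$$
Thus $\{(t,H_t):t\in T\}$ is a Stonean transversal meeting each orbit of $Y$ exactly once. In particular it is a slice, and its stabilizers are the groups $H_t$.

By Theorem A, the groupoid $G\times Y$ is Gleason complete. Hence the universal irreducible extension of $Y^+$ is a homeomorphism over $Y$. That extension is the required flow. ∎

## 6. Second countable groupoids: proof of Theorem C

Let $\pi:\hat X\to X$ be the universal irreducible extension, and put $\hat{\mathcal G}=\mathcal G\ltimes\hat X$. Cover $\mathcal G$ by compact sets $C_m$, $m\in\mathbb N$. Their preimages $\hat C_m$ in $\hat{\mathcal G}$ are compact.

**A second countable factor.** For a slice $T\subseteq\hat X$, define
$$F_T:\hat X\to2^{\mathcal G},\qquad F_T(y)=\{\gamma:s\gamma=\pi y,\ \gamma y\in T\}.$$
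For $A\subseteq\mathcal G$, the set of $y$ with $F_T(y)\cap A\neq\emptyset$ is $A^{-1}T$. This set is open when $A$ is open and compact when $A$ is compact. So $F_T$ is continuous. Also $F_T(\delta y)=F_T(y)\delta^{-1}$.

Since $\hat X$ is $\sigma$-compact and saturations of slices are open, there is a countable family $\mathcal T_0$ of Stonean slices whose union meets every orbit. Given a countable family $\mathcal T_k$, let $\rho_k=(\pi,(F_T)_{T\in\mathcal T_k})$. Form $\mathcal T_{k+1}$ by adding, for each $T\in\mathcal T_k$:

- the pieces of a partition given by Lemma 6(a), for each $\hat C_m$;
- countably many clopen subsets of $T$ that separate all pairs of points with different $\rho_k$-images.

The second addition is possible because $T$ is zero-dimensional and $\rho_k(T)$ is compact metrizable.

Put $\mathcal T=\bigcup_k\mathcal T_k$, and let $Y$ be the image of the proper map
$$\rho=(\pi,(F_T)_{T\in\mathcal T}):\hat X\to X\times(2^{\mathcal G})^{\mathcal T}.$$
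Then $Y$ is second countable and locally compact, and $Y\to X$ is irreducible. The action descends to $Y$. It is continuous because $\hat{\mathcal G}\to\mathcal G\ltimes Y$ is a proper surjection, hence a quotient map.

Fix a metric on $Y$. The points of $X$ whose fibre has diameter less than $1/n$ form a set that is open by properness and dense by irreducibility. So the invariant set of points with a one-point fibre is a dense $G_\delta$.

**Isotropy and slices.** Each $T\in\mathcal T$ is a union of $\rho$-fibres, since $y\in T$ if and only if $\pi y\in F_T(y)$. Two points of $T$ with different $\rho$-images are separated by a clopen subset of $T$ belonging to $\mathcal T$. Hence $\rho(T)$ is totally disconnected.

The points $y$ and $\rho(y)$ have the same stabilizer in $\mathcal G$. To see this, we may translate $y$ into some $T\in\mathcal T$. Suppose $\gamma\in C_m$ fixes $\rho(y)$. Let $Z\in\mathcal T$ be the piece containing $y$ in the partition of $T$ chosen for $\hat C_m$. Then $\gamma y\in Z$, so $\gamma y=y$.

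Thus the isotropy $\hat I$ of $\hat{\mathcal G}$ is the full preimage of the isotropy $I_Y$ of $\mathcal G\ltimes Y$. For an open $O\subseteq\mathcal G\ltimes Y$ with preimage $\hat O$, we get
$$\rho^{-1}\big(s(I_Y\cap O)\big)=s(\hat I\cap\hat O),\qquad \rho^{-1}\big(O\cdot\rho(T)\big)=\hat O\cdot T.$$
Both sets are open. So $\mathcal G\ltimes Y$ has continuous isotropy, and $\rho(T)$ is a transversal. The map $\hat{\mathcal G}|_T\to(\mathcal G\ltimes Y)|_{\rho(T)}$ is a proper surjection under which the isotropy has open preimage. Hence $\rho(T)$ is a slice.

**The Haar system.** We use two published results on second countable locally compact Hausdorff groupoids:

- a group bundle with open bundle map has a Haar system [R, Lemma 1.3];
- the existence of a Haar system is invariant under equivalence [W, Theorem 2.1].

By Lemma 6(b), it suffices to treat a second countable groupoid $\mathcal H$ whose isotropy $J$ is open. The bundle map of $J$ is then open, so $J$ has a Haar system $(\beta^t)$.

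Each fibre $r^{-1}(t)$ of $\mathcal H$ is a disjoint union of relatively open cosets $\gamma J_{s\gamma}$. Let $\lambda^t$ be the measure whose restriction to each such coset is $\gamma\beta^{s\gamma}$. This does not depend on the representative $\gamma$. It defines a left-invariant family of Radon measures with full support on the fibres.

It remains to show that $t\mapsto\lambda^t(f)$ is continuous for $f\in C_c(\mathcal H)$. By a partition of unity, we may assume that $f$ is supported in an open set $D$ with $D^{-1}D\subseteq J$. For $\gamma\in D$ we then have
$$\lambda^{r\gamma}(f)=\int f(\gamma\eta)\,d\beta^{s\gamma}(\eta).$$
The right side is continuous in $\gamma$. Indeed, for $\gamma$ in a compact set, the integrand extends to a function in $C_c(\mathcal H\times J)$, which can be approximated by sums of product functions supported in a fixed compact set.

Since $r$ is open, $t\mapsto\lambda^t(f)$ is continuous on $r(D)$. It vanishes outside the compact subset $r(\operatorname{supp}f)$ of $r(D)$, so it is continuous everywhere. ∎

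## 7. Necessity of local compactness: proof of Theorem D

Fix a compatible right-invariant metric $d$ on $G$. Let $B_\varepsilon$ be the open $\varepsilon$-ball about $1$.

We use the following criterion, valid for all topological groups [Z1]. A flow is Gleason complete if any open sets $U,U'$ with $VU\cap U'=\emptyset$, for some identity neighbourhood $V$, have disjoint closures.

### A test flow

Let $\mathfrak U$ be the set of all ultrafilters on $G$. Let $\mathcal A$ consist of the bounded real functions $f$ on $G\times\mathfrak U$ such that the functions $f(\cdot,u)$ are uniformly equicontinuous for $d$ and
$$f(k,u)=\lim_{h\to u}f(kh,u)\qquad\text{for all }k,u.\tag{2}$$
This is a uniformly closed unital algebra on which left translation acts norm-continuously. Its spectrum $X$ is therefore a $G$-flow. The evaluations $[k,u]$ are dense in $X$, and $g[k,u]=[gk,u]$.

**Extension principle.** *Let $Z\subseteq G\times\mathfrak U$ be such that $(k,u)\in Z$ implies $\{h:(kh,u)\in Z\}\in u$. Suppose $f_0:Z\to[0,1]$ is $c$-Lipschitz in $k$ and satisfies (2) on $Z$. Then $f_0$ extends to an element of $\mathcal A$.*

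Indeed, consider the $[0,1]$-valued extensions of $f_0$ that are $c$-Lipschitz in $k$. They exist by McShane's extension theorem, and they form a complete lattice. The right side of (2) defines an order-preserving self-map of this lattice. It has a fixed point by the Knaster–Tarski theorem.

*The flow $X$ is Gleason complete.* Let $U,U'$ be open with $B_\varepsilon U\cap U'=\emptyset$, and let $Z,Z'$ be their preimages in $G\times\mathfrak U$. The function equal to $0$ on $Z$ and $1$ on $Z'$ is $\varepsilon^{-1}$-Lipschitz in $k$. Since $[kh,u]\to[k,u]$ as $h\to u$, the extension principle applies on $Z\cup Z'$. The resulting continuous function on $X$ separates $\overline U$ from $\overline{U'}$.

The hypothesis of Theorem D now gives the following.

> **(∗)** For every $g\in G$ and open $O\ni g$, and all sufficiently small $\delta>0$, every point of $X_\delta=\overline{\{[1,u]:B_\delta g\in u\}}$ has a stabilizer meeting $O$.

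To see this, let $f\in\mathcal A$ have modulus of continuity $\omega$. By (2), we have $|f(gx)-f(x)|\le\omega(\delta)$ on $X_\delta$. So $g$ fixes $\bigcap_\delta X_\delta$ pointwise. This intersection thus lies in the open set $\{x:G_x\cap O\ne\emptyset\}$, and compactness gives (∗).

### Step 1: a covering property

*For every closed $L\le G$ there is $\delta>0$ such that, for each $\varepsilon>0$, some finite $F\subseteq L$ satisfies*
$$L\cap B_\delta\subseteq F\,(L\cap B_\varepsilon)\,F.\tag{3}$$

We may assume there is $g\in L\setminus\{1\}$. Take $\delta$ from (∗) with $O=G\setminus\{1\}$. Suppose that for some $\varepsilon\le1$, no finite $F$ satisfies (3). Put $A=(L\cap B_\delta)g$. Then for every finite $F\subseteq L$, some $h\in A$ satisfies $d(Fh,F)\ge\varepsilon$.

Let $\Lambda$ be the compact metrizable space of $1$-Lipschitz functions $L\to[0,\varepsilon]$, with the pointwise topology. The group $L$ acts on it by $(hf)(k)=f(kh)$.

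We claim that every non-empty open $Z\subseteq\Lambda^{\mathbb N}$ meets $hZ$ for some $h\in A$. Take $(f_j)\in Z$ and a finite $F\subseteq L$ such that every sequence agreeing with $(f_j)$ on $F$ belongs to $Z$. Choose $h\in A$ with $d(Fh,F)\ge\varepsilon$, and set
$$f_j'(k)=f_j'(kh)=f_j(k)\qquad(k\in F).$$
These functions are $1$-Lipschitz on $F\cup Fh$, so they extend to elements of $\Lambda$. Both $(f_j')$ and $h(f_j')$ lie in $Z$, which proves the claim.

By the Baire category theorem, comeagrely many $\xi\in\Lambda^{\mathbb N}$ satisfy $\xi\in\overline{A\xi}$. Comeagrely many $\xi$ also enumerate a dense subset of $\Lambda$. Choose $\xi=(f_j)$ with both properties, and an ultrafilter $u\ni A$ along which $h\xi\to\xi$.

Viewed as a function on $L\times\{u\}$, each $f_j$ extends to an element of $\mathcal A$. The $f_j$ separate the points of $L$, so no element of $L\setminus\{1\}$ fixes $[1,u]$.

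The function equal to $\min(1,d(k,L))$ on $G\times\{u\}$ and to $0$ elsewhere also belongs to $\mathcal A$. So no element outside $L$ fixes $[1,u]$. Thus $[1,u]\in X_\delta$ has trivial stabilizer, contradicting (∗). This completes Step 1.

Now suppose $L$ is as in (a). For a conjugation-invariant identity neighbourhood $W\subseteq L$, we have $FWF=WF^2$. So (3) makes $L\cap B_\delta$ precompact. A locally precompact Polish group is locally compact, which proves (a).

### Step 2: proof of (b)

Suppose $L$ is not locally compact. We show that each closed set
$$N_\varepsilon=\{h\in L:d(h^j,1)\ge\varepsilon\text{ for all }j\ne0\}$$
is nowhere dense in $L$.

Otherwise, let $g$ be an interior point and put $O=B_{\varepsilon/2}g$. Choose $\delta\le\varepsilon/2$ as in (∗), with $L\cap B_\delta g\subseteq N_\varepsilon$. There is a sequence $h_n\in L\cap B_\delta g$ with no convergent subsequence. Let $u_n$ be the principal ultrafilter at $h_n$, and let $x$ be a cluster point of the points $[1,u_n]$. By (∗), some $k\in O$ fixes $x$.

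The function given by $f(a,u_n)=\min(1,d(a,\langle h_n\rangle))$, and by $0$ elsewhere, belongs to $\mathcal A$. Since $f(kx)=f(x)=0$, we have $d(k,\langle h_n\rangle)\to0$ along a subsequence. Distinct powers of $h_n$ are at least $\varepsilon$ apart, so $\langle h_n\rangle\cap O=\{h_n\}$. Thus $h_n\to k$ along that subsequence, a contradiction.

By (a), each group $\overline{\langle h\rangle}$ is locally compact. By Weil's lemma, it is either compact or discrete and infinite cyclic. In the second case $h$ belongs to the meagre set $\bigcup_mN_{1/m}$. So comeagrely many elements of $L$ generate relatively compact subgroups. This proves (b).

### Step 3: proof of (c)

Suppose $L$ is non-archimedean and not locally compact. With $\delta$ as in Step 1, choose an open subgroup $U$ of $L$ contained in $B_\delta$. Since $U$ is not compact, it has an open subgroup $W$ of infinite index.

By (3), $U$ is covered by finitely many cosets of conjugates of $W$. B. H. Neumann's lemma says that if finitely many cosets cover a group, one of the subgroups has finite index. Hence $U\cap aWa^{-1}$ has finite index in $U$ for some $a\in L$.

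We may replace $a$ by any element of the open set $aW$. By Step 2, we may therefore assume that $\langle a\rangle$ is relatively compact. Then $a^j\in U$ for some $j\ge1$.

Write $H\preceq H'$ if $H\cap H'$ has finite index in $H$. This relation is transitive and invariant under conjugation. From $a^{-1}Ua\preceq W\le U$ we obtain
$$U=a^{-j}Ua^j\preceq\dots\preceq a^{-1}Ua\preceq W.$$
This contradicts the choice of $W$. ∎
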